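\documentclass[12pt]{article}
\usepackage{mathrsfs,amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Not}[Theorem]{Notation}
\newtheorem{Exa}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}{\mathbf{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}

\title{Projective representations of quantum $SU(2)$ and of the free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the irreducible projective representations and the unitary $2$-cocycles of all free orthogonal quantum groups $O_F^+$, including $SU_q(2)$. For $SU_q(2)$, the cocycle classes correspond to the fair and balanced graphs whose random walk almost surely leaves along one unbranched ray. For $F$ of size at least three, every cocycle is a coboundary. This has two consequences for De Commer's projective Peter--Weyl theory. A compact quantum group which is not of Kac type need not have any infinite-dimensional irreducible projective representation. Also, a cocycle twist of a compact quantum group need not be unimodular: $SU_q(2)$ has a non-unimodular twist precisely when $q^2<1/2$.
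\end{abstract}

\noindent \emph{Mathematics subject classification}: 46L67, 46L55, 20G42

\section*{Introduction}

A projective representation of a compact quantum group is an action on a type $I$ factor. De Commer \cite{DC} proved a Peter--Weyl theorem for such actions. Each of them determines a \emph{Galois co-object}, and each Galois co-object determines a locally compact quantum group, its \emph{reflection}. De Commer, Martos and Nest \cite{DMN} later showed that every Galois co-object comes from a measurable unitary $2$-cocycle, so the reflections are exactly the cocycle twists.

In the Kac case, irreducible projective representations are finite-dimensional and reflections are compact (\cite{DC}; see \cite{DV} for direct proofs). The first non-compact twist was found in \cite{DC2}. For $SU_q(2)$, two non-trivial Galois co-objects are discussed in \cite{DC}. They come from the standard Podle\'s sphere and the quantum projective plane, and their reflections are $\widetilde{E}_q(2)$ and $\widetilde{SU}_q(1,1)$.

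This leaves three questions. Which projective representations does $SU_q(2)$ have? Does every compact quantum group which is not of Kac type have an infinite-dimensional irreducible one? And is every reflection unimodular? The last question is raised after Proposition 4.3 of \cite{DC}, since unimodularity allows one to attach quantum dimensions to irreducible projective representations. We answer the first question completely, and the other two in the negative.

The closest earlier work is that of De Commer and Yamashita \cite{DY1,DY2}, on which we rely. They classified the ergodic actions of $SU_q(2)$ by weighted graphs, showed that only coideals occur up to Morita equivalence when $|q|$ is close to $1$, and determined when the C$^*$-algebra of an action is of type $I$. For projective representations, one has to know when the \emph{von Neumann algebra} is a type $I$ factor. This turns out to happen for many more graphs.

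In the \emph{first section}, we compute the modular element of a reflection of an arbitrary compact quantum group from one irreducible projective representation.

In the \emph{second section}, we determine the atomic part of every ergodic action of $SU_q(2)$. It has one type $I$ factor for each unbranched ray along which the random walk on the graph can escape. The mass of this factor is the escape probability (Theorem \ref{TheoAtom}).

In the \emph{third section}, we deduce the classification for $SU_q(2)$, together with the constants in the orthogonality relations (Theorem \ref{TheoClass}). The set of cocycle classes is finite, countably infinite, or of the cardinality of the continuum, according as $q^{-2}$ is below, at, or above the golden ratio. For $q^2\geq 1/2$ all reflections are unimodular. For $q^2<1/2$, every countable subgroup of $\mathbb{R}_{>0}$ is the point spectrum of the modular element of a reflection.

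In the \emph{fourth section}, we prove that $O_F^+$ has only ordinary representations when $F$ has size at least three (Theorem \ref{TheoFree}). We do not obtain an intrinsic description of all compact quantum groups with an infinite-dimensional irreducible projective representation, and we do not treat $q$-deformations of higher rank.

\medskip
\noindent\qquad\emph{Notations and conventions}
\medskip

Von Neumann algebras have separable predual, and $\iota$ is the identity map. A direct sum of type $I$ factors is called \emph{atomic}, and $\Tr$ is its trace with value $1$ on minimal projections. For $0<q<1$ we put $[n]=(q^{-n}-q^n)/(q^{-1}-q)$, so that $q^{-n}\leq [n+1]\leq q^{-n}/(1-q^2)$.

We write $(M,\Delta_M)$ for the von Neumann algebra of a compact quantum group, $\varphi_M$ for its Haar state, $\sigma^M$ for the modular group and $f_z$ for the Woronowicz characters. Let $U=(u_{jk})\in M\otimes B(\K_U)$ be a finite-dimensional unitary corepresentation. We put $\rho=(f_1\otimes\iota)(U)$ and $d_U=\Tr\rho$. We use orthonormal bases of eigenvectors for $\rho$, with eigenvalues $\rho_j$, so that $\sigma_t^M(u_{jk})=(\rho_j\rho_k)^{\ii t}u_{jk}$. The state $\theta_U=\Tr(\rho\,\cdot\,)/d_U$ is invariant for $c\mapsto U(1\otimes c)U^*$, and $\Tr(\rho^{-1}\,\cdot\,)$ is invariant for $c\mapsto U^*(1\otimes c)U$. Tensor products are written $U\times V=U_{12}V_{13}$, and $\rho$ acts on them as $\rho\otimes\rho$.

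\section{The modular element of a reflection}

Let $\alpha:B\rightarrow M\bar{\otimes}B$ be an ergodic coaction, with faithful invariant state $\phi$. We put
\[\Mor(U,V)=\{z\in B\otimes B(\K_U,\K_V)\mid (\alpha\otimes\iota)(z)=V_{13}z_{23}U_{13}^*\}.\]
These are the fixed points of the \emph{amplified coaction} $z\mapsto V_{13}^*(\alpha\otimes\iota)(z)U_{13}$. An element of $\Mor(1,U)$ is a column $(z_j)$ with $\alpha(z_j)=\sum_k u_{jk}\otimes z_k$.

We recall the following from \cite{Boc} and \cite[Section 2]{BDV}. For $U$ irreducible, $\Mor(1,U)$ is a finite-dimensional Hilbert space under $\langle z,y\rangle=y^*z$. The entries of its elements span the spectral subspace of $U$. The spectral subspaces are mutually $\phi$-orthogonal and span a $\sigma$-weakly dense $^*$-subalgebra. There is a positive invertible operator $L_U$ on $\Mor(1,U)$ such that
\begin{equation}\label{EqOrt}
\phi(y_j^*z_k)=\delta_{jk}\frac{\langle z,y\rangle}{\rho_jd_U},\qquad \phi(z_jy_k^*)=\delta_{jk}\frac{\langle L_Uz,y\rangle}{d_U},\qquad \sigma_t^{\phi}(z_j)=\rho_j^{\ii t}(L_U^{\ii t}z)_j.
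\end{equation}
The maps $\gamma_t=(f_{\ii t}\otimes\iota)\alpha$ preserve $\phi$, and so extend to automorphisms of $B$. Thus $\sigma^\phi_t=\gamma_t\kappa_t$ for two commuting groups of $\phi$-preserving automorphisms, given by
\[\gamma_t(z_j)=\rho_j^{\ii t}z_j,\qquad \kappa_t(z_j)=(L_U^{\ii t}z)_j.\]

\begin{Not} We write $\Lambda(\alpha)$ for the set of all eigenvalues of the $L_U$, that is, for the point spectrum of $\kappa$.
\end{Not}

This is a countable subgroup of $\mathbb{R}_{>0}$. Taking adjoints shows that it is closed under inverses. It is closed under products because $(z\otimes1)y$ is an isometry when $z$ and $y$ are, so that some $z_jy_k$ is non-zero.

We also need the following results of \cite{DC}, whose terminology we use.
\begin{enumerate}
\item Every coaction on $B(\Hs)$ has the form $x\mapsto\G^*(1\otimes x)\G$ for an $(N,\Delta_N)$-corepresentation $\G\in N\bar{\otimes}B(\Hs)$, where the Galois co-object $(N,\Delta_N)$ is unique up to isomorphism. The coaction is ergodic if and only if $\G$ is irreducible. Every Galois co-object has irreducible corepresentations. (See \cite[Section 3]{DC}.)
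\item Let $(P,\Delta_P)$ be the reflection, with left and right Haar weights $\varphi_P$ and $\psi_P$, and let $\G$ be irreducible. In a suitable basis, there are positive diagonal operators $T$ and $A$ with
\begin{equation}\label{EqPW}
\varphi_M(\G_{jk}^*\G_{lm})=\delta_{jl}\delta_{km}T_j,\qquad \varphi_P(\G_{jk}\G_{lm}^*)=\delta_{jl}\delta_{km}T_k/A_k.
\end{equation}
On the linking algebra of $P$, $N$ and $M$, the modular group $\sigma'_t$ of $\varphi_P\oplus\varphi_M$ multiplies $\G_{jk}$ by $(T_k/(T_jA_k))^{\ii t}$. The unitary antipode $\mathcal{R}$ is an involutive anti-automorphism of this algebra. It sends $\G_{jk}$ to a multiple of $\G_{kj}^*$, and $\varphi_P\oplus\varphi_M$ to $\psi_P\oplus\varphi_M$. (See \cite[Lemma 1.17, Theorem 4.2 and its proof]{DC}.)
\end{enumerate}

\begin{Prop}\label{PropMod} Let $\G$ be an irreducible $(N,\Delta_N)$-corepresentation, implementing the coaction $\alpha$. Then $\kappa_{2t}=\Ad (T^2A^{-1})^{\ii t}$. The modular element $\delta_P$ of the reflection is diagonalizable, and its set of eigenvalues is $\{\ell^2\mid \ell\in\Lambda(\alpha)\}$.

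In particular, $(P,\Delta_P)$ is unimodular if and only if $\Lambda(\alpha)=\{1\}$, if and only if $A$ is a multiple of $T^2$.
\end{Prop}

\begin{proof}
We have $\alpha(e_{jl})=\sum_{k,m}\G_{jk}^*\G_{lm}\otimes e_{km}$, so $\phi=\Tr(T\,\cdot\,)$. The formula for $\sigma'$ gives
\[\alpha\circ\sigma_t^\phi=(\sigma_t^M\otimes\Ad(TA^{-1})^{\ii t})\circ\alpha.\]
On the other hand, \eqref{EqOrt} gives $\alpha\circ\sigma_t^\phi=(\sigma_t^M\otimes\gamma_{-t}\kappa_t)\circ\alpha$. The slices of $\alpha(B)$ span a dense subspace of $B$, so $\Ad(TA^{-1})^{\ii t}=\gamma_{-t}\kappa_t$. Composing with $\Ad T^{\ii t}=\gamma_t\kappa_t$ proves the first claim.

The modular group $\sigma''_t=\mathcal{R}\sigma'_{-t}\mathcal{R}$ of $\psi_P\oplus\varphi_M$ multiplies $\G_{jk}$ by $(T_j/(T_kA_j))^{\ii t}$. For $x\in N$ we have $\sigma_t''(x)=[D\psi_P:D\varphi_P]_t\,\sigma_t'(x)$. Hence
\[[D\psi_P:D\varphi_P]_t\,\G_{jk}=\Big(\frac{T_j^2/A_j}{T_k^2/A_k}\Big)^{\ii t}\G_{jk}.\]
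All $\G_{jk}$ are non-zero, and $\sum_k\G_{jk}\G_{jk}^*=1$. So the Connes cocycle is a diagonalizable one-parameter group, and therefore equals $\delta_P^{\ii t}$. The eigenvalues of $\delta_P$ are the displayed ratios. By the first claim, these are the squares of the elements of $\Lambda(\alpha)$.
\end{proof}

\section{The atomic part of an ergodic action of quantum $SU(2)$}

\emph{In this section and the next, we fix $0<q<1$, and the quantum group is $SU_q(2)$ or $SU_{-q}(2)$.} The fundamental corepresentation $u$ has a basis $\bv_\pm$ with $\rho\,\bv_\pm=q^{\pm1}\bv_\pm$, and $u\times u$ has the invariant vector
\[R=q^{1/2}\bv_+\otimes\bv_-\mp q^{-1/2}\bv_-\otimes\bv_+.\]
The irreducible corepresentation $U_n\subseteq u^{\times n}$ lives on the common kernel $\K_n$ of the maps $1\otimes R^*\otimes1$. We write $p_n$ for the (Jones--Wenzl) projection onto $\K_n$, and $D_n=\rho^{-1}|_{\K_n}/[n+1]$.

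\begin{Def}[\cite{DY2}] A \emph{fair and balanced graph} is a connected oriented graph $\Gamma$, with source and range maps $s,r$, an orientation-reversing involution $e\mapsto\bar e$ on its edges, and weights $W(e)>0$ such that
\[W(e)W(\bar e)=1,\qquad \sum_{s(e)=v}W(e)=[2]\quad\textrm{for every vertex }v.\]
Loops with $\bar e=e$ are allowed for $SU_{-q}(2)$, but not for $SU_q(2)$. Isomorphisms are those of weighted oriented graphs.
\end{Def}

Every weight is at least $1/[2]$. The degree of $v$ is the number of edges with source $v$. For a path $\xi=e_1\cdots e_n$ we put $|\xi|=n$ and $W(\xi)=\prod_k W(e_k)$. The path is \emph{reduced} if $e_{k+1}\neq\bar e_k$ for all $k$. The \emph{random walk} on $\Gamma$ follows the edge $e$ with probability $W(e)/[2]$.

The function $g(w)=[2]-1/w$ is increasing, with fixed points $q$ and $q^{-1}$. Along a reduced path we have
\begin{equation}\label{EqG}
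W(e_{k+1})\leq g(W(e_k)),\qquad\textrm{and hence}\qquad W(e_k)\leq [k+1]/[k].
\end{equation}
The first inequality is an equality exactly when $r(e_k)$ has degree two.

\begin{Def} An \emph{exit} of $\Gamma$ is an infinite path $e_1e_2\cdots$ through distinct vertices $v_0,v_1,\ldots$ such that $v_n$ has degree two for $n\geq1$, and $W(e_1)>q$. We identify exits which agree after removing initial segments. For an exit $E$, we write $h_E(v)$ for the probability that the random walk from $v$ tends to infinity along $E$.
\end{Def}

Different exits become disjoint after removing initial segments. The weights $w_n=W(e_n)$ of an exit satisfy $w_1\cdots w_n=xq^{-n}+(1-x)q^n$ for some $x>0$. Hence
\begin{equation}\label{EqExit}
w_n>q,\qquad w_n\rightarrow q^{-1},\qquad \prod_{n\geq1}qw_n\in(0,\infty).
\end{equation}
Far along the exit, the walk moves outward with probability close to $q^{-1}/[2]>1/2$. So $h_E(v_n)\rightarrow1$.

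We now recall the graph of an ergodic coaction $(B,\alpha)$. Its vertices are the equivalence classes of minimal projections in the algebras $\Mor(U,U)$. Choose representatives $1_v\in\Mor(U_v,U_v)$, where the root $o$ is represented by $1\in\Mor(1,1)$. The spaces
\[B_{vw}=1_v(B\otimes B(\K_{U_w},\K_{U_v}))1_w\]
are the corners of a linking von Neumann algebra $\BB$, in which every $1_v$ has central support $1$. The amplified coaction is ergodic on $B_v=B_{vv}$, with invariant state $\phi_v$. We have $B_o=B$, and we extend $\phi_v$ to $\BB$ by compression.

The edges with source $v$ index isometric morphisms $z_e\in B_{v,r(e)}\otimes\K_1$ with $\sum_e z_ez_e^*=1_v\otimes1$. These can be chosen so that
\begin{equation}\label{EqCup}
1_v\otimes R=\sum_{s(e)=v}\pm W(e)^{1/2}(z_e\otimes1)z_{\bar e}.
\end{equation}
\emph{The assignment $(B,\alpha)\mapsto(\Gamma,o)$ is a bijection from isomorphism classes of ergodic coactions to isomorphism classes of rooted fair and balanced graphs.} This is \cite[Theorem 6.4]{DY1} together with \cite[Proposition 2.3 and Theorem 2.4]{DY2}, written for right module categories. Those results concern C$^*$-algebras, but in either setting an ergodic coaction is determined by the span of its spectral subspaces.

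\begin{Theorem}\label{TheoAtom} Let $(B,\alpha)$ be an ergodic coaction with rooted graph $(\Gamma,o)$. The type $I$ factor summands of $B$ are in bijection with the exits of $\Gamma$. The central projection $c_E$ belonging to the exit $E$ satisfies $\phi(c_E)=h_E(o)$.
\end{Theorem}

The proof takes up the rest of this section. Let $a_e\in B_{s(e),r(e)}$ be the coefficient of $\bv_+$ in $z_e$. Applying $z_{\bar e}^*\otimes1$ to \eqref{EqCup} at the vertex $r(e)$, we find
\[z_e=a_e\otimes\bv_+\pm(qW(e))^{1/2}a_{\bar e}^*\otimes\bv_-.\]
Hence, for $s(e)=s(f)$,
\begin{equation}\label{EqRel}
\sum_{s(e')=v}a_{e'}a_{e'}^*=1_v,\qquad a_e^*a_f\pm q(W(e)W(f))^{1/2}a_{\bar e}a_{\bar f}^*=\delta_{ef}1_{r(e)},
\end{equation}
where the sign is $+$ if $e=f$.

For a path $\xi=e_1\cdots e_n$ from $v$, put $z_\xi=(z_{e_1}\otimes1)\cdots z_{e_n}\in B_{v,r(\xi)}\otimes\K_1^{\otimes n}$. Its coefficient at $\bv_+^{\otimes n}$ is $a_\xi=a_{e_1}\cdots a_{e_n}$. For the empty path at $v$ we put $a_\xi=1_v$. The entries of the $z_\xi$ span all spectral subspaces, so the $a_e$ generate $\BB$. By the second relation in \eqref{EqRel}, \emph{the elements $a_\xi a_\eta^*$ with $r(\xi)=r(\eta)$ span a $\sigma$-weakly dense subspace of $\BB$.}

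\begin{Lem}\label{LemState} Let $\omega=\phi_v\otimes\Tr(\rho^{-1}\,\cdot\,)$ on $B_v\otimes B(\K_1^{\otimes n})$, and let $\xi,\eta$ be paths of length $n$ from $v$. Then
\[\omega(z_\xi xz_\eta^*)=\delta_{\xi\eta}W(\xi)\phi_{r(\xi)}(x)\qquad\textrm{for all }x\in B_{r(\xi),r(\eta)}.\]
If $\xi$ is reduced, then $\phi_v(a_\xi a_\xi^*)=W(\xi)/[n+1]$.
\end{Lem}

\begin{proof}
For the first formula, we may assume by induction that $\xi=e$ and $\eta=f$ are edges. As $\omega$ is invariant, we may replace $x$ by its average with respect to the Haar state. This average is $0$ if $r(e)\neq r(f)$, and $\phi_{r(e)}(x)1_{r(e)}$ otherwise. In the second case put $y=z_ez_f^*$. Then $(\phi_v\otimes\iota)(y)$ intertwines $u$, so it is a scalar. Therefore, by \eqref{EqCup},
\[\omega(y)=\phi_v((1\otimes R^*)(y\otimes1)(1\otimes R))=\delta_{ef}W(e).\]

If $\xi$ is reduced, \eqref{EqCup} shows that $z_\xi=(1\otimes p_n)z_\xi$. So $(\phi_v\otimes\iota)(z_\xi z_\xi^*)$ is a multiple of $p_n$, and by the first formula it equals $W(\xi)p_n/[n+1]$. Now evaluate at $\bv_+^{\otimes n}\in\K_n$.
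\end{proof}

We next decompose $1_v\otimes p_n$. The projection $p_n$ is a polynomial in the operators $1\otimes RR^*\otimes1$. By \eqref{EqCup}, it therefore preserves the span of those $z_\xi$ for which $\xi$ has a given reduction. Choose an orthonormal basis for the range of $p_n$ in each such span. This gives isometries $z^{(j)}$, $j\in J_n(v)$, whose range projections add up to $1_v\otimes p_n$. Each $z^{(j)}$ is a combination of paths with a common reduction $\xi^{(j)}$, and hence with common weight and end point. We put
\[m_j=W(\xi^{(j)})/[n+1],\qquad r_j=r(\xi^{(j)}).\]
Lemma \ref{LemState} gives $\sum_jm_j=1$.

Define polynomials by $C_0=1$, $C_1=X$ and $C_{n+1}=XC_n-C_{n-1}$. For a function $h$ on the vertices, put $(\mathcal{W}_\beta h)(v)=\sum_{s(e)=v}W(e)^\beta h(r(e))$. Then
\begin{equation}\label{EqCheb}
\sum_{j\in J_n(v)}m_j^\beta\, h(r_j)=[n+1]^{-\beta}(C_n(\mathcal{W}_\beta)h)(v).
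\end{equation}
Indeed, the operator $z_\xi\mapsto W(\xi)^\beta h(r(\xi))z_\xi$ commutes with all intertwiners between tensor powers of $u$. Its trace therefore defines an additive function on the representation ring. This function takes the value $(\mathcal{W}_\beta^nh)(v)$ on $u^{\times n}$, and $U_n=C_n(u)$ in that ring.

\begin{Lem}\label{LemHol} The group $\Lambda(\alpha)$ consists of the weights of the closed paths at $o$.
\end{Lem}

\begin{proof}
The $z^{(j)}$ with $j\in J_n(o)$ and $r_j=o$ form an orthonormal basis of $\Mor(1,U_n)$. By \eqref{EqOrt}, $\langle L_{U_n}z,y\rangle=\omega(zy^*)$. By Lemma \ref{LemState}, this basis diagonalizes $L_{U_n}$, with eigenvalues $W(\xi^{(j)})$. Every reduced closed path of length $n$ occurs among the $\xi^{(j)}$.
\end{proof}

\begin{Not} Let $c\in\BB$ be the largest central projection for which $c\BB$ is atomic. Define $T_v\in cB_v$ by $\phi_v(cx)=\Tr(T_vx)$.
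\end{Not}

Lemma \ref{LemState} says that $(T_v\otimes\rho^{-1})z_\xi=W(\xi)z_\xi T_{r(\xi)}$. In particular,
\begin{equation}\label{EqT}
T_{s(e)}a_e=qW(e)\,a_eT_{r(e)},\qquad T_v\otimes D_n\cong\bigoplus_{j\in J_n(v)}m_jT_{r_j}.
\end{equation}

\begin{Lem}\label{LemExit} Each exit $E$ determines a minimal central projection $c_E\leq c$, and different exits give different projections. For each $k\geq0$, the operator $c_ET_{v_n}$ has an eigenvalue which tends to $(1-q^2)q^{2k}$ as $n\rightarrow\infty$. Moreover, $\phi_v(c_E)\geq h_E(v)$ for all $v$.
\end{Lem}

\begin{proof}
Write $a_n=a_{e_n}$, $b_n=a_{\bar e_n}$ and $\xi_n=e_1\cdots e_n$. For $n\geq1$, the relations \eqref{EqRel} give
\begin{gather*}
a_{n+1}a_{n+1}^*+b_nb_n^*=1_{v_n}=a_n^*a_n+qw_nb_nb_n^*,\\
b_n^*b_n+qw_n^{-1}a_na_n^*=1_{v_{n-1}}.
\end{gather*}
Put $X_n=1_{v_n}-a_{n+1}a_{n+1}^*$ for $n\geq 0$. Then $X_{n-1}a_n=a_n(1-a_n^*a_n)=qw_na_nX_n$. So the decreasing sequence $Y_n=a_{\xi_n}a_{\xi_n}^*$ satisfies
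\[Y_{n+1}=(1-\chi_n^{-1}X_0)Y_n,\qquad\textrm{where } \chi_n=\prod_{j\leq n}qw_j.\]
Let $\pi_0$ be its strong limit. By \eqref{EqExit}, $\chi_n$ has a finite non-zero limit, so $X_0\pi_0=0$. As $Y_n$ is a polynomial in $X_0$ with constant term $1$, we get $Y_n\pi_0=\pi_0$. Thus $\pi_0$ is a projection. By Lemma \ref{LemState},
\[\phi_{v_0}(\pi_0)=(1-q^2)\prod_{j\geq1}qw_j>0.\]

The elements $a_\eta a_\eta^*$, with $\eta$ of length $n$ from $v_0$, add up to $1_{v_0}$. Since $Y_n\pi_0=\pi_0$, we have $a_\eta^*\pi_0=0$ unless $\eta$ is an initial segment of $E$. These initial segments have distinct end points. So $\pi_0a_\xi a_\eta^*\pi_0$ is zero unless $\xi=\eta=\xi_n$ for some $n$, in which case it equals $\pi_0$. Hence $\pi_0$ is minimal in $\BB$, and we let $c_E$ be its central support. The same argument gives $\pi_0\BB\pi_0'=0$ if $\pi_0'$ comes from a disjoint exit.

Let $\pi_n\in B_{v_n}$ be the minimal projection obtained by starting the exit at $v_n$. As $\pi_0=a_{\xi_n}\pi_na_{\xi_n}^*$, it also has central support $c_E$. This proves the first assertion.

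By \eqref{EqT}, $\pi_n$ commutes with $T_{v_n}$. So $T_{v_n}\pi_n=\tau_n\pi_n$, where
\[\tau_n=(1-q^2)\prod_{j>n}qw_j\rightarrow1-q^2.\]
We have $b_j^*b_j\geq(1-q/w_j)1_{v_{j-1}}$ and $w_j>q$. Hence $x=b_nb_{n-1}\cdots b_{n-k+1}\pi_{n-k}$ is non-zero, and \eqref{EqT} gives
\[T_{v_n}x=\tau_{n-k}\prod_{j=n-k+1}^n\frac{q}{w_j}\cdot x.\]
This eigenvalue tends to $(1-q^2)q^{2k}$.

These limits are distinct and add up to $1$, so $\phi_{v_n}(c_E)\rightarrow1$. By Lemma \ref{LemState}, the non-negative function $v\mapsto\phi_v(c_E)$ is harmonic for the random walk. Fatou's lemma now gives $\phi_v(c_E)\geq h_E(v)$.
\end{proof}

It remains to show that there are no other atoms.

\begin{Lem}\label{LemFin} If $\Gamma$ is finite, then $c=0$.
\end{Lem}

\begin{proof}
Otherwise all $T_v$ are non-zero. Let $\pi$ be the sum over $v$ of the spectral projections of $T_v$ at $\|T_v\|$. Then $\pi\BB\pi$ is finite-dimensional. The second formula in \eqref{EqT}, for $n=1$, gives $qW(e)\|T_{r(e)}\|\leq\|T_{s(e)}\|$. The first formula then gives $\pi a_e=\pi a_e\pi$. So $\pi a_\xi\in\pi\BB\pi$ for all paths $\xi$.

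The amplified automorphisms $\gamma_t$ of $\BB$ preserve the $\phi_v$, so they fix $\pi$. They multiply $a_\xi$ by $q^{\ii t|\xi|}$. By finite-dimensionality, $\pi a_\xi=0$ for all sufficiently long $\xi$. This contradicts $\sum_{|\xi|=n}a_\xi a_\xi^*=1$.
\end{proof}

\begin{Lem}\label{LemHeavy} Let $\Gamma$ be infinite, and fix a vertex $v$ and $\varepsilon>0$. There are finitely many exits such that the vertices $r_j$ with $j\in J_n(v)$ and $m_j\geq\varepsilon$ lie on these exits for large $n$. Moreover, these vertices tend to infinity with $n$, uniformly in $j$.
\end{Lem}

\begin{proof}
For a reduced path $\xi$ from $v$, put $\mu(\xi)=W(\xi)/[|\xi|+1]$. By \eqref{EqG}, the sum of $\mu$ over the reduced one-edge extensions of $\xi$ is at most $\mu(\xi)$. In particular $\mu\leq1$. If $m_j\geq\varepsilon$, then
\[\mu(\xi^{(j)})\geq\varepsilon\qquad\textrm{and}\qquad [|\xi^{(j)}|+1]\geq W(\xi^{(j)})\geq\varepsilon[n+1].\]
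So $|\xi^{(j)}|\rightarrow\infty$, uniformly in such $j$.

The set $\{\mu\geq\varepsilon\}$ is closed under taking initial segments, and it has at most $1/\varepsilon$ pairwise incomparable elements. Hence all its sufficiently long members are initial segments of finitely many infinite reduced paths $e_1e_2\cdots$, along which $\mu$ decreases to a positive limit.

Along such a path $W(e_k)\rightarrow q^{-1}$. Thus the total weight $g(W(e_k))-W(e_{k+1})$ of the edges leaving $r(e_k)$, other than $\bar e_k$ and $e_{k+1}$, tends to zero. As all weights are at least $1/[2]$, the vertex $r(e_k)$ eventually has degree two, and $e_{k+1}$ is then its only edge of weight larger than $1$. If one of these vertices occurred twice, the path would become periodic. The periodic part would be a finite component of $\Gamma$, which is excluded. So the path ends in an exit.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoAtom})]
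By Lemma \ref{LemFin}, we may assume that $\Gamma$ is infinite. Put $h=\sum_Eh_E$. By Lemma \ref{LemExit},
\[h(o)\leq\sum_E\phi_o(c_E)\leq\phi_o(c).\]
As $\phi$ is faithful, it suffices to prove $\phi_o(c)\leq h(o)$.

Since $\mathcal{W}_1h=[2]h$ and $C_n([2])=[n+1]$, formula \eqref{EqCheb} gives $h(o)=\sum_{j\in J_n(o)}m_jh(r_j)$. The function $h$ tends to $1$ along every exit. So Lemma \ref{LemHeavy} yields, for every $\varepsilon>0$,
\[h(o)\geq\limsup_{n\rightarrow\infty}\sum_{j\in J_n(o),\ m_j\geq\varepsilon}m_j.\]
We have $\Tr T_{r_j}\leq1$. By \eqref{EqT}, the last sum is therefore at least the sum of those eigenvalues of $T_o\otimes D_n$ which are $\geq\varepsilon$. The eigenvalues of $D_n$ are $q^{2k-n}/[n+1]\geq(1-q^2)q^{2k}$, for $0\leq k\leq n$. Hence, if $T_{o,l}$ are the eigenvalues of $T_o$, then $h(o)$ is at least the sum of those numbers $T_{o,l}(1-q^2)q^{2k}$ which are $\geq\varepsilon$. Letting $\varepsilon\rightarrow0$, we obtain $h(o)\geq\Tr T_o=\phi_o(c)$.
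\end{proof}

\noindent\emph{Remark:} The convergence of the eigenvalue list of $D_n$ to that of the standard Podle\'s sphere is familiar from Izumi's computation of the Poisson boundary of the dual of $SU_q(2)$ \cite{Izu}.

\section{Projective representations of quantum $SU(2)$}

\begin{Def} A fair and balanced graph is \emph{admissible} if it has an exit $E$ with $h_E\equiv1$.
\end{Def}

By harmonicity, it is enough that $h_E=1$ at one vertex. A graph which consists of one exit and finitely many other vertices is admissible.

\begin{Theorem}\label{TheoClass} For $SU_{\pm q}(2)$, the following statements hold.
\begin{enumerate}
\item Irreducible projective representations are classified up to isomorphism by rooted admissible graphs.
\item Galois co-objects up to isomorphism, or equivalently measurable unitary $2$-cocycles up to coboundary equivalence, are classified by admissible graphs. The irreducible corepresentations of the Galois co-object of $\Gamma$ are labeled by the vertices of $\Gamma$.
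\item For the vertex $v$, the eigenvalues of the operator $T=T_v$ in \eqref{EqPW} are determined by
\[\Tr(T_v^\beta)=\lim_{n\rightarrow\infty}[n+1]^{-\beta}(C_n(\mathcal{W}_\beta)1)(v)\qquad\textrm{for all }\beta>1.\]
\item The eigenvalues of the modular element of the reflection are the numbers $W(\xi)^2$, with $\xi$ a closed path in $\Gamma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first point follows from Theorem \ref{TheoAtom}. The fourth follows from Proposition \ref{PropMod} and Lemma \ref{LemHol}.

For the second point, let $\G$ be an irreducible $(N,\Delta_N)$-corepresentation on $\Hs$, implementing $\alpha$. Then $\Mor(U,V)$ is the space of intertwiners from $\G\times U$ to $\G\times V$. Let $\G'$ on $\Hs'$ be another irreducible $(N,\Delta_N)$-corepresentation. The coaction $x\mapsto\G^*(1\otimes x)\G'$ on $B(\Hs',\Hs)$ has a non-zero spectral subspace, which gives a non-zero intertwiner from $\G'$ to some $\G\times U$. So the module category of $\alpha$ is the category of finite sums of irreducible $(N,\Delta_N)$-corepresentations. Hence its graph depends only on $(N,\Delta_N)$, and the vertices are as stated.

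Every admissible graph arises in this way, by the first point. If two Galois co-objects have isomorphic graphs, then the coactions at corresponding vertices are isomorphic, and so the Galois co-objects are isomorphic. The passage to $2$-cocycles is the cleftness theorem of \cite{DMN}.

For the third point, \eqref{EqT} gives
\[\Tr(T_v^\beta)\Tr(D_n^\beta)=\sum_{j\in J_n(v)}m_j^\beta\Tr(T_{r_j}^\beta).\]
Here $\Tr(D_n^\beta)$ tends to $(1-q^2)^\beta/(1-q^{2\beta})$. By Lemma \ref{LemExit}, $\Tr(T_w^\beta)$ has the same limit as $w$ tends to infinity along the exit. By Lemma \ref{LemHeavy}, this applies to the terms with $m_j\geq\varepsilon$. The remaining terms satisfy $\sum m_j^\beta\leq\varepsilon^{\beta-1}$. Hence $\sum_jm_j^\beta\rightarrow\Tr(T_v^\beta)$, and we conclude by \eqref{EqCheb}.
\end{proof}

\begin{Exa} Let $q<1/2$, and choose $\lambda>1$ with $\lambda+\lambda^{-1}<q^{-1}$. At the end point of a half-line, attach two loops $e,\bar e$ of weights $\lambda$ and $\lambda^{-1}$. Give the half-line the weights $w_1=[2]-\lambda-\lambda^{-1}>q$ and $w_{n+1}=g(w_n)$. This graph is admissible. The corresponding cocycle twist of $SU_q(2)$ is not unimodular, since its modular element has point spectrum $\lambda^{2\mathbb{Z}}$.
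\end{Exa}

To obtain sharp statements, we need more admissible graphs. By a \emph{branch} we mean a finite connected weighted graph with $W(e)W(\bar e)=1$, which satisfies the sum rule at all vertices except one. The exceptional vertex, its \emph{foot}, must have degree one. The \emph{load} of the branch is the weight of the edge leaving the foot.

\begin{Lem}\label{LemGraft} Let $0<b<q^{-1}-q$. There is an integer $K$ with the following property. Attach branches of load at most $b$ to the line $\mathbb{Z}$, with their feet at points $n_1>n_2>\cdots$ which are at least $K$ apart. Then the line can be given weights for which the resulting graph is admissible.
\end{Lem}

\begin{proof}
Let $b_n$ be the load at $n$, with $b_n=0$ if there is no branch there. The weights $w_n$ of the edges from $n-1$ to $n$ must satisfy $w_{n+1}=g(w_n)-b_n$.

Fix $w\in(q,q^{-1}-b)$. The iterates $g^k(w)$ increase to $q^{-1}$. So we can choose $K$ such that
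\[g^k(w)-b\geq w\quad\textrm{and}\quad w\,g(w)\cdots g^{k-1}(w)\geq1\qquad\textrm{for all }k\geq K.\]
If we start the recursion with $w_{n_i+1}=w$, then all later terms lie in $[w,q^{-1}]$. Letting $i\rightarrow\infty$, compactness gives a two-sided solution with values in $[w,q^{-1}]$. The positive end of the line is then an exit.

Put $d_0=1$ and $d_n=w_nd_{n-1}$. By the choice of $K$, we have $d_{n_{i+1}}\leq d_{n_i}$. The walk almost surely returns from each excursion into a branch. Its steps along the line form the birth and death chain with conductances $d_{n-1}d_n$. The sum of the resistances $(d_{n-1}d_n)^{-1}$ diverges at $-\infty$ and converges at $+\infty$. So the walk almost surely tends to $+\infty$.
\end{proof}

We will twice use the following consequences of \eqref{EqG}.
\begin{itemize}
\item[(a)] The first edge of a reduced path which ends in an exit has weight larger than $q$. Otherwise, all later weights would be at most $q$.
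\item[(b)] The first edge of a reduced path of length $k$ has weight at least $[k]/[k+1]$, as one sees by reversing the path. For an infinite reduced path, this weight is at least $q$.
\end{itemize}

\begin{Theorem}\label{TheoUni} If $q^2\geq1/2$, every reflection of $SU_{\pm q}(2)$ is unimodular. If $q^2<1/2$, every countable subgroup of $\mathbb{R}_{>0}$ is the point spectrum of the modular element of a reflection of $SU_{\pm q}(2)$.
\end{Theorem}

By Proposition \ref{PropMod}, no other point spectrum can occur for any compact quantum group.

\begin{proof}
Suppose that an admissible graph is not a tree after the loops with $\bar e=e$ are removed. Then it contains a cycle. Take a shortest path from the cycle to a distant point of the exit. Its first edge has weight larger than $q$, by (a). The two edges of the cycle which leave the same vertex have weight at least $q$, by (b). So $[2]>3q$, that is, $q^2<1/2$. For $q^2\geq1/2$, all closed paths therefore have weight $1$.

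Now let $q^2<1/2$, and fix $b\in(q,q^{-1}-q)$. Given $\lambda>0$, put
\[d_j=([k-j]+\lambda[j])/[k],\qquad 0\leq j\leq k.\]
On the cycle $\mathbb{Z}/k\mathbb{Z}$, give the edge from $j$ to $j+1$ the weight $d_{j+1}/d_j$, for $0\leq j<k$. The cycle has weight $\lambda$, and the sum rule holds at every vertex other than $0$. The two edges leaving $0$ have total weight
\[(2[k-1]+\lambda+\lambda^{-1})/[k].\]
This tends to $2q<q^{-1}$. So for large $k$, the sum rule at $0$ is restored by a third edge, of weight larger than $q$. Prolong this edge to a path, with weights obtained by iterating $g$. These weights tend to $q^{-1}$. Stopping late enough, we get a branch of load at most $b$ whose only cycle has weight $\lambda$.

Given a countable subgroup, we choose a sequence of such branches for which $\lambda^2$ runs through the subgroup. Lemma \ref{LemGraft} and Theorem \ref{TheoClass}.4 finish the proof.
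\end{proof}

Let $\Gamma_k$ be the half-line with two legs, of lengths $1$ and $k$, attached at its end point.

\begin{Theorem}\label{TheoCount} If $q^{-2}>(1+\sqrt5)/2$, then $SU_{\pm q}(2)$ has a continuum of non-isomorphic Galois co-objects. If $q^{-2}\leq(1+\sqrt5)/2$, the admissible graphs are the following, each with unique weights:
\begin{enumerate}
\item the half-line;
\item the line, with all weights in one direction equal to $q^{-1}$;
\item the graphs $\Gamma_k$ with $k\geq 1$ and $1/[2]+[k]/[k+1]<q^{-1}$;
\item for $SU_{-q}(2)$ only, the half-line with one loop $e=\bar e$ at its end point.
\end{enumerate}
This list is infinite if and only if $q^{-2}=(1+\sqrt5)/2$. The quantum group $SU_q(2)$ has exactly three Galois co-objects if and only if $q^{-2}$ is at most the real root $1.3247\ldots$ of $x^3=x+1$.
\end{Theorem}

\begin{proof}
The inequality $q^{-2}>(1+\sqrt5)/2$ is equivalent to $1/[2]<q^{-1}-q$. A single pendant edge is a branch of load $1/[2]$. So in this case Lemma \ref{LemGraft} gives an admissible tree for every sequence of sufficiently large gaps. Different sequences give non-isomorphic trees.

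Assume now that $q^{-1}\leq q+1/[2]$. Then $q^2>1/2$, so an admissible graph is a tree, possibly with loops $e=\bar e$. At each vertex, one edge points towards the exit, and we call the other edges leaving that vertex \emph{backward}. By (a), the backward edges at a vertex have total weight less than $q^{-1}\leq q+1/[2]$. As $2/[2]>q$, there are at most two of them. If one of them has weight at least $q$, it is the only one.

Call a vertex \emph{special} if it has a loop or two backward edges. Its backward weight exceeds $q$, so its forward edge has weight less than $q^{-1}$. By \eqref{EqG}, so do all later edges on the way out. Every later vertex thus has a backward edge of weight larger than $q$, and no other backward edge. The forward paths from any two vertices merge, so there is at most one special vertex.

If there is none, the graph is the half-line or the line. On the line, the weights are ratios of consecutive terms of a sequence $xq^{-n}+yq^n$ with $x,y\geq0$. Both ends are exits unless $xy=0$. This gives the first two cases. If the special vertex has a loop, we are in the fourth case, which is admissible since $[2]-1>q$.

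Otherwise the special vertex carries two legs. By (b), both are finite. They cannot both have length at least two, because our assumption is equivalent to $2[2]/[3]\geq q^{-1}$. So the graph is some $\Gamma_k$. The edge entering a leg of length $k$ necessarily has weight $[k]/[k+1]$. Hence the half-line is an exit precisely under the stated inequality.

The left hand side of that inequality increases strictly to $1/[2]+q$. The inequality always holds for $k=1$. For $k=2$ it reads $x^3>x+1$, with $x=q^{-2}$. This proves the last two assertions.
\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}
\item The half-line, the line and $\Gamma_1$ give the trivial Galois co-object and the two examples of \cite[Section 8]{DC}.
\item In terms of $q+q^{-1}$, the three thresholds are $2.0198\ldots$, $\sqrt{2+\sqrt5}$ and $3/\sqrt2$. These numbers are well known as limit points of graph norms; for the first two, see \cite{Hof}. The trees obtained by attaching pendant edges are caterpillars, of the kind used by Shearer \cite{She}.
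\end{enumerate}

\section{Projective representations of the free orthogonal quantum groups}

Let $F$ be an invertible matrix with $F\bar F=\pm1$. If $F$ has size two, then $O_F^+\cong SU_{\pm q}(2)$ for some $0<q\leq1$. The following theorem covers all cases which were not treated above.

\begin{Theorem}\label{TheoFree} Suppose that $F$ has size at least three, or that $O_F^+=SU_{\pm1}(2)$. Then every measurable unitary $2$-cocycle for $O_F^+$ is a coboundary, and every action of $O_F^+$ on a type $I$ factor is implemented by an ordinary unitary corepresentation. In particular, all irreducible projective representations are finite-dimensional.
\end{Theorem}

Note that $O_F^+$ is of Kac type only if $F$ is unitary.

\emph{Until the final proof, $F$ has size at least three.} We define $q\in(0,1)$ by $[2]=\Tr(F^*F)$, and $C$ denotes constants which depend only on $F$. By \cite[Section 5]{BDV}, the invariant vector of $u\times u$ can be written as
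\[R=\sum_j\pm\rho_j^{1/2}\,\bv_j\otimes\bv_{\bar\jmath},\]
where $j\mapsto\bar\jmath$ is an involution with $\rho_{\bar\jmath}=\rho_j^{-1}$. Replacing pairs of self-conjugate basis vectors by isotropic pairs, we may assume that this involution has at most one fixed point.

We define $U_n$, $\K_n$ and $p_n$ as in the second section. By \cite{Ban}, the $U_n$ are the irreducible corepresentations, they obey the fusion rules of $SU(2)$, and $d_{U_n}=[n+1]$. Let $\widetilde R_n\in\K_1^{\otimes 2n}$ be the vector formed by $n$ nested copies of $R$, and put $R_n=(p_n\otimes1)\widetilde R_n=(1\otimes p_n)\widetilde R_n$. We write $\theta_n=\theta_{U_n}$, and $\|c\|_2^2=\theta_n(c^*c)$ for $c\in B(\K_n)$.

The map $c\mapsto[n+1]^{-1/2}(c\otimes1)R_n$ is unitary, and it intertwines $c\mapsto U_n(1\otimes c)U_n^*$ with $U_n\times U_n$. This gives an orthogonal decomposition
\[B(\K_n)=S_0^n\oplus\cdots\oplus S_n^n,\qquad S_l^n\cong U_{2l}.\]

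We will construct an orthonormal sequence with bounded fourth moments in the centralizer of the invariant state. No such sequence exists in an atomic algebra. The estimate is in the spirit of Vergnioux's rapid decay inequality \cite{Ver}, and the first lemma is a standard consequence of Temperley--Lieb recoupling (compare \cite{VV}).

\begin{Lem}\label{LemJ} For $k\leq n$, the map $\Theta_{k,n}(c)=p_n(c\otimes1)p_n$ sends $B(\K_k)$ onto $S_0^n\oplus\cdots\oplus S_k^n$, and $\|c\|_2\leq C\|\Theta_{k,n}(c)\|_2$.
\end{Lem}

\begin{proof}
These maps are unital, completely positive and equivariant. So they preserve the invariant states, are contractive for $\|\cdot\|_2$, and are multiples of isometries on each $S_l^k$. As $\Theta_{l,n}=\Theta_{k,n}\Theta_{l,k}$, it suffices to bound $\Theta_{l,n}$ from below on $S_l^l$. We have
\[(\Theta_{l,n}(c)\otimes1)R_n=(p_n\otimes p_n)(1\otimes\widetilde R_{n-l}\otimes1)(c\otimes1)R_l.\]
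By the theta net formula (\cite{KL}; see also \cite[Section 2]{BC}), the square of the norm of $(p_n\otimes p_n)(1\otimes\widetilde R_{n-l}\otimes1)$ on $\K_{2l}$ is
\[\frac{[l]!^2\,[n-l]!\,[n+l+1]!}{[n]!^2\,[2l+1]!}.\]
So for non-zero $c\in S_l^l$,
\[\frac{\|\Theta_{l,n}(c)\|_2^2}{\|c\|_2^2}=\frac{[l]!\,[l+1]!\,[n-l]!\,[n+l+1]!}{[n]!\,[n+1]!\,[2l+1]!}.\]
Substitute $[j]!=q^{-j(j-1)/2}(1-q^2)^{-j}\prod_{i=1}^j(1-q^{2i})$. The powers of $q$ and of $1-q^2$ cancel, so the ratio is at least $\prod_{i\geq1}(1-q^{2i})^4>0$.
\end{proof}

The next lemma is where the size of $F$ matters.

\begin{Lem}\label{LemVec} Let $m\geq1$ and $n=2m+6$. There is a unit vector $\zeta\in\K_n$ with $\rho\zeta=\zeta$, whose vector state $\nu$ satisfies
\[|\nu(c)|\leq Cq^{m-k}\|c\|_2\qquad\textrm{for }m\leq k\leq n\textrm{ and }c\in S_0^n\oplus\cdots\oplus S_k^n.\]
\end{Lem}

\begin{proof}
Choose an index $a\neq\bar a$ with $\rho_a\geq1$, and an index $b\notin\{a,\bar a\}$. The vector
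\[\eta=\bv_a\otimes\bv_b\otimes\bv_a\otimes\bv_{\bar b}\otimes\bv_{\bar a}\otimes\bv_{\bar a}\]
is fixed by $\rho$. It lies in $\K_6$, since no two adjacent indices are conjugate.

Let $Q\leq p_m$ be the projection onto the kernel of $V=1\otimes\bv_{\bar a}^*:\K_m\rightarrow\K_{m-1}$. Since $V\rho=\rho_{\bar a}\,\rho V$, the projection $Q$ commutes with $\rho$, and $\Tr(\rho(p_m-Q))\leq\rho_{\bar a}[m]\leq[m]$. Hence
\[\Tr(\rho Q)\geq[m+1]-[m]\geq(1-q)[m+1].\]

Let $\zeta_0$ be obtained from $(Q\otimes1)\widetilde R_m\in\K_m\otimes\K_m$ by inserting $\eta$ between the two legs. Then $\rho\zeta_0=\zeta_0$ and $\|\zeta_0\|^2=\Tr(\rho Q)$. The first leg has no component ending in $\bv_{\bar a}$, by the definition of $Q$. The second leg has no component beginning with $\bv_a$, because in $\widetilde R_m$ such a component is paired with a vector ending in $\bv_{\bar a}$, which $Q$ annihilates. So all the maps $1\otimes R^*\otimes1$ annihilate $\zeta_0$, and $\zeta_0\in\K_n$. We put $\zeta=\zeta_0/\|\zeta_0\|$.

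Let $\Xi_k$ be the partial trace of $\zeta_0\zeta_0^*$ over the last $n-k$ tensor factors. We claim that
\begin{equation}\label{EqXi}
\Xi_k\leq Cq^{m-k}\rho\qquad\textrm{on }\K_1^{\otimes k},\textrm{ for }m\leq k\leq n.
\end{equation}
For $k\leq m+6$ this is clear, as $\Xi_k$ is the tensor product of $Q\rho$ with a rank one projection on at most six factors. For $k=m+6+j$, let $\eta_j$ be $R_j$ with $\eta$ inserted between its legs. Since $Q=Q(1\otimes p_j)$, we have
\[\Xi_k=(Q\otimes1)(\rho\otimes\eta_j\eta_j^*)(Q\otimes1),\]
where $\rho$ acts on the first $m-j$ factors. The vector $\eta_j$ is fixed by $\rho$, and $\|\eta_j\|^2=[j+1]$. So $\eta_j\eta_j^*\leq[j+1]\rho$, and \eqref{EqXi} follows.

For $c\in B(\K_k)$ we now obtain
\[|\nu(\Theta_{k,n}(c))|^2\leq\frac{\Tr(\Xi_kc^*c)}{\Tr(\rho Q)}\leq Cq^{m-k}\frac{[k+1]}{[m+1]}\|c\|_2^2\leq Cq^{2(m-k)}\|c\|_2^2.\]
Lemma \ref{LemJ} finishes the proof.
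\end{proof}

\begin{Prop}\label{PropL4} Let $(B,\alpha)$ be an ergodic coaction of $O_F^+$, and let $n$ and $\zeta$ be as in Lemma \ref{LemVec}. Let $z\in\Mor(1,U_n)$ be an isometry with $L_{U_n}z=z$. Then $x=[n+1]^{1/2}(1\otimes\zeta^*)z$ lies in the centralizer of $\phi$, and
\[\phi(xx^*)=1,\qquad\phi((xx^*)^2)\leq C.\]
\end{Prop}

\begin{proof}
Everything except the last inequality follows from \eqref{EqOrt}. Put $y=zz^*$, a projection in $\Mor(U_n,U_n)$. We have $(\phi\otimes\iota)(y)=1/[n+1]$ by \eqref{EqOrt}. The element $(\iota\otimes\theta_n)(y)$ is fixed by $\alpha$, so it also equals $1/[n+1]$.

Write $y=\sum_{l=0}^ny_l$ with $y_l\in B\otimes S_l^n$. Each $y_l$ lies in $\Mor(U_n,U_n)$. For the $2$-norm of $\phi\otimes\theta_n$, we have $\sum_l\|y_l\|_2^2=1/[n+1]$. Moreover,
\[xx^*=\sum_lh_l,\qquad\textrm{where } h_l=[n+1](\iota\otimes\nu)(y_l).\]

Let $(c_j)$ be an orthonormal basis of $S_l^n$ which corresponds to a basis of $\rho$-eigenvectors in $\K_{2l}$, and write $y_l=\sum_jb_j\otimes c_j$. The column $(b_j)$ lies in $\Mor(1,U_{2l})$ and has norm $\|y_l\|_2$. So $h_l$ is the component of $xx^*$ in the spectral subspace of $U_{2l}$. In particular, the $h_l$ are mutually orthogonal, self-adjoint, and in the centralizer of $\phi$.

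We first estimate the components with $l>m$. We have $\rho^{\ii t}c_j\rho^{-\ii t}=\rho_j^{\ii t}c_j$ and $\rho\zeta=\zeta$. So $\nu(c_j)=0$ unless $\rho_j=1$. By \eqref{EqOrt} and Lemma \ref{LemVec},
\[\phi(h_l^2)=[n+1]^2\,\frac{\|y_l\|_2^2}{[2l+1]}\sum_j|\nu(c_j)|^2\leq C[n+1]^2q^{2m}\|y_l\|_2^2.\]
Hence $\sum_{l>m}\phi(h_l^2)\leq C[n+1]q^{2m}$, which is bounded because $n=2m+6$.

Now put $h=\sum_{l\leq m}h_l$. On the centralizer of $\phi$, the map
\[\Psi(b)=[n+1](\phi\otimes\iota)((b\otimes1)y)\]
is unital and positive, and $\theta_n\circ\Psi=\phi$. Kadison's inequality gives $\|\Psi(h)\|_2^2\leq\phi(h^2)$. By orthogonality of the spectral subspaces, $\Psi(h)\in S_0^n\oplus\cdots\oplus S_m^n$. So Lemma \ref{LemVec}, with $k=m$, gives
\[\phi(h^2)=\phi(hxx^*)=\nu(\Psi(h))\leq C\phi(h^2)^{1/2}.\]
Thus $\phi(h^2)$ is bounded as well.
\end{proof}

\begin{Prop}\label{PropAtomFree} If $O_F^+$ acts ergodically on an atomic von Neumann algebra $B$, then $B$ is finite-dimensional.
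\end{Prop}

\begin{proof}
Write $\phi=\Tr(T\,\cdot\,)$, and suppose that $B$ is infinite-dimensional. Then the injective trace class operator $T$ has infinitely many eigenvalues. It is fixed by every $\phi$-preserving automorphism. This applies to the $\kappa_t$, and to the automorphism which acts as $(-1)^n$ on the spectral subspace of $U_n$. Their common fixed point algebra is therefore infinite-dimensional. The spectral subspaces are finite-dimensional, so $L_{U_n}$ has the eigenvalue $1$ for infinitely many even $n$.

Proposition \ref{PropL4} now gives an infinite $\phi$-orthonormal sequence $(x_i)$ which commutes with $T$ and satisfies $\phi((x_ix_i^*)^2)\leq C$. Let $\pi$ be a finite rank spectral projection of $T$. Then $\pi x_i=\pi x_i\pi$ is the orthogonal projection of $x_i$ onto the finite-dimensional space $\pi B\pi$, so it tends to zero. By the Cauchy--Schwarz inequality,
\[1=\lim_{i\rightarrow\infty}\phi((1-\pi)x_ix_i^*)\leq C^{1/2}\phi(1-\pi)^{1/2}.\]
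This is false for large $\pi$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoFree})]
Let $(N,\Delta_N)$ be a Galois co-object. An irreducible $(N,\Delta_N)$-corepresentation gives an ergodic coaction on some $B(\Hs)$. The space $\Hs$ is finite-dimensional: this is Proposition \ref{PropAtomFree} if $F$ has size at least three, and \cite[Corollary 5.2]{DC} for the Kac type quantum groups $SU_{\pm1}(2)$.

The dual of $O_F^+$ is torsion-free \cite{Voi,AD}. This means that every ergodic coaction on a finite-dimensional algebra is isomorphic to the adjoint coaction of some $U_n$. By uniqueness of the Galois co-object of a coaction, $(N,\Delta_N)$ is isomorphic to $(M,\Delta_M)$. All assertions follow from this.
\end{proof}

\end{document}
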